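\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\title{A short proof of the conjugacy theorem\\ for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
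We give a short proof of De Franceschi's criterion for conjugacy in the finite
unitary, symplectic, orthogonal, special and Omega groups, and correct its
statement for special unitary groups. The main step is to solve $bb^*=h$ in a
finite commutative ring. No classification of semisimple or unipotent classes is
assumed, and no algebraic groups are used. Outside the unipotent component of a
symplectic or orthogonal element in characteristic $2$, the same argument yields
class representatives, generators for centralizers and conjugating elements.
\end{abstract}

\section{Introduction and Background}

De Franceschi \cite{DF} studies three questions about a finite classical group.
\begin{itemize}
\item Which elements represent its conjugacy classes?
\item What is the centralizer of a given element, and how is it generated?
\item When are two given elements conjugate, and by which element?
\end{itemize}
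The answers culminate in the conjugacy theorem \cite[Theorem 6.3.1]{DF}, which
incorporates the rules for the splitting of classes in special and Omega groups.
We prove this theorem, together with all of those rules, by elementary linear
algebra. It appears below as Theorem \ref{main}.

\subsection{Summary of results}

Conjugacy in isometry groups was settled by Wall \cite{Wall}, who lifts hermitian
forms from the semisimple quotient of a centralizer algebra; see also \cite{BS}.
In odd characteristic, Milnor \cite{Milnor} attaches a form to every elementary
divisor. Springer and Steinberg \cite{SS} use algebraic groups, where Lang's
theorem disposes quickly of conjugacy in $\U(n,q)$ but does not construct a
conjugating element. The proof in \cite{DF} classifies the semisimple classes for
three kinds of polynomials, imports the unipotent classes and centralizers from
\cite{GLOB,LS}, and combines the two case by case. The book \cite{DLO} continues
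that work; we have not been able to consult it.

Our route is more direct. Section \ref{prelim} contains a lemma on norms in a
commutative ring. In Section \ref{generic} we apply it to the ring generated by an
isometry $x$ and \emph{one} other operator. This treats at once every unitary
element, and every symplectic or orthogonal element without eigenvalues $\pm1$,
in all characteristics and for all Jordan types. One application decides
conjugacy. Another writes each element of the centralizer as $b/b^*$, so that its
determinant and spinor norm can be read from $\det b$. Section \ref{unip} deals
with the eigenvalues $\pm1$. In characteristic $2$ we replace the tables of
unipotent classes by a single test: a class splits in $\Omega$ exactly when a
canonical subspace is totally singular. Section \ref{general} assembles the results.

Several ingredients are borrowed. Correcting a similarity to an isometry by a
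square root is the classical polar decomposition \cite{Kap}; we use a norm in
place of the square root. The forms $\gamma_{\eta,e}$ of Section \ref{odd} are
those of \cite{Milnor,SS,Wall}. Our formula for the spinor norm is a version of
formulas in \cite{Zas} and \cite[Chap.\ 10]{Sch}. The construction of an isometry
from a bilinear form is due to Wall \cite{Wall59}, and our test in characteristic
$2$ uses the quantities that underlie Hesselink's index function \cite{Hes}.

\subsection{Comparison with the original statements}

Theorem \ref{main} covers every case of \cite[Theorem 6.3.1]{DF}. The condition
printed there for $\SU(n,q)$ is not sufficient, and we prove the correct one
(Remark \ref{compare}).

For symplectic and orthogonal groups in characteristic $2$, both theorems reduce
conjugacy in the isometry group to conjugacy on the unipotent component. The
classes, centralizers and conjugating elements for that component are taken in
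\cite{DF} from other sources. We do not rederive them, and the proof of Theorem
\ref{main} does not need them. On all other components we answer the three
questions in full. The semidirect decomposition asserted in
\cite[Theorem 6.2.1]{DF} can in fact fail on the excluded component
(Example \ref{nonsplit}).

\section{Preliminaries}\label{prelim}

\subsection{Finite classical groups}

Let $q$ be a power of a prime $p$. In the unitary case $F=\F_{q^2}$ and
$\bar\alpha=\alpha^q$; otherwise $F=\F_q$ and $\bar\alpha=\alpha$. Let $V$ be a
finite-dimensional $F$-space with a non-degenerate hermitian or alternating form
$\beta$, or with a quadratic form $Q$ whose polar form
$\beta(v,w)=Q(v+w)-Q(v)-Q(w)$ is non-degenerate. Thus
$\beta(w,v)=\varepsilon\overline{\beta(v,w)}$, where $\varepsilon=-1$ in the
symplectic case and $\varepsilon=1$ otherwise. Let $\C$ be the isometry group.
Maps act on the right, and adjoints are defined by $\beta(va,w)=\beta(v,wa^*)$.

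In the orthogonal case, the \emph{Dickson invariant} of $g\in\C$ is
$D(g)=\rk(1-g)\bmod 2$. For $q$ odd, the \emph{spinor norm}
$\theta(g)\in F^*/F^{*2}$ is the discriminant of the form on $\im(1-g)$ given by
$(v(1-g),w)\mapsto\beta(v,w)$. Both maps are homomorphisms, and
$\det g=(-1)^{D(g)}$ \cite[Chap.\ 11]{Taylor}. They are evidently compatible with
orthogonal sums. Put
\[
\delta=\det\ \ (\text{unitary}),\qquad
\delta=(D,\theta)\ \ (\text{orthogonal, $q$ odd}),\qquad
\delta=D\ \ (\text{orthogonal, $q$ even}).
\]
The kernel of $\delta$ is $\SU$ or $\Omega$. For $q$ odd we also use two standard
facts \cite{Taylor}: symplectic groups are generated by transvections and
orthogonal groups by reflections; and a non-degenerate symmetric form of
dimension at least $2$ represents every element of $F^*$.

A \emph{pair} $(V,x)$ is such a space with an isometry $x$. An \emph{isomorphism}
$(V,x)\to(V',x')$ is an isometry $z$ with $xz=zx'$. We write $C(x)$ for
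$C_{\C}(x)$, the automorphism group of the pair.

If $\ker a^{*j}=\ker a^j$ for all $j$, then $(\im a^j)^\perp=\ker a^j$, so the
Fitting decomposition of $a$ is orthogonal. In the symplectic and orthogonal
cases this applies to $a=x\mp1$ and gives
\begin{equation}\label{split}
V=V_1\perp V_{-1}\perp V_\circ ,
\end{equation}
where $V_\eta$ is the generalized eigenspace for $\eta=\pm1$, and $x^2-1$ is
invertible on $V_\circ$. We omit $V_{-1}$ if $q$ is even. In the unitary case we
put $V_\circ=V$. Isomorphisms respect (\ref{split}), and $C(x)$ is the direct
product of the centralizers on the summands.

\subsection{The centralizer algebra}

For monic $f\in F[t]$ with $f(0)\ne0$, let $f^*$ be the monic scalar multiple of
$t^{\deg f}\bar f(t^{-1})$. Let $\Phi$ consist of the irreducible $f=f^*$ and the
products $\phi\phi^*$ with $\phi\neq\phi^*$ irreducible. Put $\Phi_\circ=\Phi$ in
the unitary case and $\Phi_\circ=\Phi\setminus\{t\pm1\}$ otherwise.

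For $f\in\Phi$, the ring $\Lambda_{f,e}=F[t]/(f^e)$ has the involution
$(\alpha t^j)^*=\bar\alpha t^{-j}$. Let $K_f$ be the image of its $F$-algebra
endomorphism $a\mapsto a^{|F|^{e\deg f}}$. Then $K_f$ is $*$-stable and isomorphic
to $F[t]/(f)$, and $\Lambda_{f,e}=\bigoplus_{j<e}K_ff^j$.

Since $\beta$ identifies $V$ with its conjugate dual, the elementary divisors
$\phi^e$ and $\phi^{*e}$ of $x$ have equal multiplicity. Hence, as an
$F[t]$-module,
\begin{equation}\label{module}
V\cong\bigoplus_{f\in\Phi,\ e\ge1}\Lambda_{f,e}\otimes_F M_{f,e}
\end{equation}
for some $F$-spaces $M_{f,e}$, of dimension $m_{f,e}$ say. We call $f^e$ a
\emph{generalized elementary divisor} if $m_{f,e}>0$. Let $A$ be the algebra of
endomorphisms commuting with $x$, and let $J$ be its radical. Both are
$*$-stable, because $x^*=x^{-1}$. The usual description of the endomorphisms of a
sum of cyclic modules reads
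\begin{equation}\label{algebra}
A=S\oplus J,\qquad S=\prod_{f,e}K_f\otimes_F\End(M_{f,e}).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{polar}
Let $(V,x)$ and $(V',x')$ be pairs, and let $g:V\to V'$ be a linear bijection
with $xg=gx'$. Define $h$ by $\beta(vh,w)=\beta'(vg,wg)$. Then $h$ is a unit of
$A$ and $h^*=h$. If $h=bb^*$ with $b\in A$, then $z=b^{-1}g$ carries $\beta$ to
$\beta'$ and $xz=zx'$.
\end{lemma}
\begin{proof}
The form $\beta'(vg,wg)$ is non-degenerate and $x$-invariant, and has the same
symmetry as $\beta$. This gives the first claim. If $h=bb^*$, then
$\beta'(vg,wg)=\beta(vb,wb)$, which gives the second.
\end{proof}

\begin{lemma}\label{norm}
Let $B$ be a finite commutative ring with involution $*$, containing an element
$\xi$ such that $\xi-\xi^*$ is a unit.
\begin{itemize}
\item[\rm(a)] Every unit $h=h^*$ equals $bb^*$ for some $b\in B^\times$.
\item[\rm(b)] Every $u$ with $uu^*=1$ equals $b/b^*$ for some $b\in B^\times$.
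\end{itemize}
\end{lemma}
\begin{proof}
(a) Modulo its nilradical, $B$ is a product of finite fields permuted by $*$. On
two interchanged fields, $h=(h_1,h_1^*)$ and we take $b=(h_1,1)$. On a stable
field, $*$ is non-trivial because $\xi\ne\xi^*$, so $b\mapsto bb^*$ is the norm of
a quadratic extension and is onto. Thus $h=bb^*(1+j)$ with $j=j^*$ nilpotent. The
element $c=\xi/(\xi-\xi^*)$ satisfies $c+c^*=1$, so
\[
(1+cj)(1+cj)^*=1+j+cc^*j^2 .
\]
Replacing $b$ by $b(1+cj)$ therefore replaces $j$ by a multiple of $j^2$. Repeat
until $j=0$.

(b) Consider the endomorphisms $\sigma(b)=bb^*$ and $\rho(b)=b/b^*$ of
$B^\times$. By (a), $\im\sigma=\ker\rho$, and hence $|\ker\sigma|=|\im\rho|$.
Since $\im\rho\subseteq\ker\sigma$, the two are equal.
\end{proof}

\section{Centralizers and conjugacy classes on $V_\circ$}\label{generic}

In this section $V=V_\circ$. Lemma \ref{norm} then applies to every commutative
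$*$-stable algebra containing $F[x]$: take $\xi\in F\setminus\F_q$ in the unitary
case, and $\xi=x$ otherwise. In the orthogonal case $\beta$ and $x$ determine $Q$.
Indeed $Q(w-wx)=2Q(w)-\beta(w,wx)=\beta(w,w-wx)$, so
\begin{equation}\label{Q}
Q(v)=\beta(v(1-x)^{-1},v).
\end{equation}

\subsection{Conjugacy classes}

\begin{proposition}\label{conj}
Two pairs $(V,x)$ and $(V',x')$ with $V=V_\circ$ are isomorphic if, and only if,
$x$ and $x'$ are similar. Every choice of multiplicities $m_{f,e}$, for
$f\in\Phi_\circ$, occurs.
\end{proposition}
\begin{proof}
Let $g$ be a similarity and let $h$ be as in Lemma \ref{polar}. The ring $F[x,h]$
is commutative and $*$-stable, so it contains $b$ with $bb^*=h$. Now $b^{-1}g$ is
an isomorphism; it preserves $Q$ by (\ref{Q}).

For existence it suffices to put a suitable form on $\Lambda=\Lambda_{f,e}$, with
$x$ acting as $t$. Let $\lambda_0(a)$ be the coefficient of $t^{e\deg f-1}$ in
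$a$. The pairing $\lambda_0(aa')$ is non-degenerate, so there is $u\in\Lambda$
with $\varepsilon\overline{\lambda_0(a^*)}=\lambda_0(ua)$ for all $a$. Applying
this identity twice gives $uu^*=1$. Write $u=b/b^*$ by Lemma \ref{norm}(b), and
put $\lambda(a)=\lambda_0(ba)$. Then
$\varepsilon\overline{\lambda(a^*)}=\lambda_0(ub^*a)=\lambda(a)$. Hence
\begin{equation}\label{block}
\beta(a,a')=\lambda(aa'^*)
\end{equation}
is non-degenerate and $x$-invariant, and has the required symmetry.

In the bilinear cases, $c=(1-x)^{-1}$ satisfies $c+c^*=1$, so
$\beta(v,w)=\beta(vc,w)+\varepsilon\beta(wc,v)$. Thus $\beta$ is alternating in
the symplectic case. In the orthogonal case it is the polar form of the invariant
quadratic form (\ref{Q}).
\end{proof}

In particular, $(V,x)$ is an orthogonal sum of blocks (\ref{block}).

\subsection{Determinants and spinor norms in the centralizer}

\begin{proposition}\label{delta0}
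Let $d$ be the greatest common divisor of the exponents $e$ of the generalized
elementary divisors $f^e$ of $x$, and let $F^{*d}$ be the group of $d$-th powers.
\begin{itemize}
\item In the unitary case, $\det C(x)=\{\alpha^{1-q}:\alpha\in F^{*d}\}$.
\item In the orthogonal case, $D$ vanishes on $C(x)$. If $q$ is odd, then
$\theta(C(x))$ is the image of $F^{*d}$ in $F^*/F^{*2}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mathcal N$ be the set of units of $A$ that commute with their adjoints.
Lemma \ref{norm}(b), applied to $F[x,u]$ for $u\in C(x)$, shows that
\[
C(x)=\{b/b^*:b\in\mathcal N\}.
\]

We claim that $\det\mathcal N=F^{*d}$. By (\ref{algebra}), a unit of $A$ has the
same determinant as its component in $S$. That component acts on
$\Lambda_{f,e}\otimes M_{f,e}$ as on $e$ copies of $K_f\otimes M_{f,e}$, so its
determinant lies in $F^{*d}$. Conversely, choose one block (\ref{block}) for each
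$f^e$ that occurs. Let $b$ multiply this block by $\kappa_{f,e}\in K_f^\times$,
and let it act trivially on the remaining blocks. Then $b\in\mathcal N$, and
$\det b=\prod\mathrm N_{K_f/F}(\kappa_{f,e})^e$ takes every value in $F^{*d}$.

The unitary case follows, since $\det b^*=(\det b)^q$. In the orthogonal case let
$u=b/b^*$ and $k=b^*-b$, so that $1-u=k/b^*$. The form $\beta(vk,w)$ is
alternating, so $k$ has even rank and $D(u)=0$. It remains to prove, for $q$ odd,
that
\begin{equation}\label{spin}
\theta(b/b^*)=\det b\pmod{F^{*2}}.
\end{equation}
The Fitting decomposition of $k$ is orthogonal, and is invariant under $x$, $b$
and $b^*$. So there are two cases to consider.

\emph{Case 1: $k$ is invertible.} If $G$ is the Gram matrix of $\beta$, then the
form defining $\theta(u)$ has matrix $b^*k^{-1}G$. The matrix $k^{-1}G$ is
alternating, so its determinant is a square. This gives (\ref{spin}).

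\emph{Case 2: $k$ is nilpotent.} Now $b+b^*=2b+k$ is invertible, as is
$\nu=x-x^{-1}=-\nu^*$. Case 1 therefore applies to both $b\nu$ and $\nu$. Divide
the two resulting identities.
\end{proof}

\section{Centralizers and conjugacy classes for the eigenvalues $\pm1$}\label{unip}

\subsection{Symplectic and orthogonal case, $q$ odd}\label{odd}

Suppose that $V=V_\eta$ with $\eta=\pm1$, and put $\nu=x-x^{-1}$. Then
$\nu^*=-\nu$, and $\nu$ is the product of $x-\eta$ and a unit of $F[x]$. On
$\ker\nu^e$ define
\[
\gamma_{\eta,e}(v,w)=\beta(v\nu^{e-1},w).
\]
This form is symmetric if $\varepsilon(-1)^{e-1}=1$, and alternating otherwise.
Since $(\ker\nu^e)^\perp=\im\nu^e$, its radical is
$\ker\nu^e\cap(\ker\nu^{e-1}+\im\nu)$. Any decomposition (\ref{module}) thus
identifies the quotient by the radical with $M_e:=M_{t-\eta,e}$, and we regard
$\gamma_{\eta,e}$ as a non-degenerate form on $M_e$. By (\ref{algebra}), a unit of
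$A$ acting trivially on every $M_e$ lies in $1+J$, and so has odd order.

\begin{proposition}\label{conjodd}
The congruence classes of the forms $\gamma_{\eta,e}$ determine $(V,x)$ up to
isomorphism. Every finite family of non-degenerate forms of the stated symmetries
occurs.
\end{proposition}
\begin{proof}
Given isometries $g_e:M_e\to M_e'$, use (\ref{module}) to define the similarity
$g=\bigoplus 1\otimes g_e$. The operator $h$ of Lemma \ref{polar} acts trivially
on every $M_e$, so it has odd order. Hence $h=b^2=bb^*$ for some power $b$ of
$h$, and Lemma \ref{polar} gives an isomorphism.

For existence, write $\Lambda_{t-\eta,e}=F[\nu]/(\nu^e)$, where $\nu=t-t^{-1}$,
and let $\lambda$ take the coefficient of $\nu^{e-1}$. Since
$\lambda(a^*)=(-1)^{e-1}\lambda(a)$, the forms
\begin{equation}\label{model}
\beta(a\otimes m,a'\otimes m')=\lambda(aa'^*)\,\gamma_{\eta,e}(m,m')
\quad\text{on }\Lambda_{t-\eta,e}\otimes M_e
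\end{equation}
have the required symmetry. Their orthogonal sum has the prescribed invariants.
\end{proof}

\begin{proposition}\label{deltaodd}
In the orthogonal case, $\delta(C(x))$ is generated by the elements
$(1,\frac12\gamma_{\eta,e}(m,m))$, where $e$ is odd and $m\in M_e$ is
non-isotropic.
\end{proposition}
\begin{proof}
We may take $V$ to be the sum of the spaces (\ref{model}). The group $C(x)$ acts
on the $M_e$ by isometries, with kernel of odd order, and each isometry $r$ of
$M_e$ lifts to $1\otimes r\in C(x)$. Hence $C(x)$ is generated by this kernel, the
lifts of transvections ($e$ even) and the lifts of reflections ($e$ odd).
Elements of odd order lie in $\ker\delta$, so only the reflections matter.

The lift of the reflection in $m$ is $-1$ on $W=\Lambda_{t-\eta,e}\otimes m$ and
$1$ on $W^\perp$. Its Dickson invariant is $1$, and its spinor norm is the
discriminant of $\frac12\beta|_W$. In the basis $\nu^j\otimes m$, the matrix of
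$\beta|_W$ is antidiagonal with entries $(-1)^j\gamma_{\eta,e}(m,m)$. As $e$ is
odd, its determinant is $\gamma_{\eta,e}(m,m)^e$.
\end{proof}

\subsection{Orthogonal case, $q$ even}

Suppose that $V=V_1$, and put $N=x-1$, so that $N^*=x^{-1}N$. Define
\begin{equation}\label{P}
P_i=\ker N^{i+1}\cap\im N^i\quad(i\ge0),\qquad P=\sum_i P_i .
\end{equation}
For $i<j$ we have $P_j\subseteq\im N^{i+1}=(\ker N^{i+1})^\perp\subseteq
P_i^\perp$. So $Q$ vanishes on $P$ exactly when it vanishes on every $P_i$.

\begin{proposition}\label{deltaeven}
The Dickson invariant vanishes on $C(x)$ if, and only if, $Q$ vanishes on $P$.
\end{proposition}
\begin{proof}
$(\Leftarrow)$ A Jordan block with basis $v,vN,\dots,vN^{e-1}$ contributes to $P$
the vectors $vN^j$ with $j\ge\lfloor e/2\rfloor$. So the totally singular subspace
$P$ has dimension at least, and hence exactly, $\frac12\dim V$. It is stabilized
by $C(x)$. In a hyperbolic basis, the stabilizer of $P$ is generated by matrices
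\[
\begin{pmatrix}a&0\\0&(a^{\mathrm t})^{-1}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\ s&1\end{pmatrix}\quad\text{with $s$ alternating}.
\]
For each such matrix $g$, the rank of $1-g$ is even.

$(\Rightarrow)$ Suppose that $Q$ does not vanish on $P$. Take $i$ minimal such
that $Q$ does not vanish on $P_i$, and choose $v$ with $vN^{2i+1}=0$ and
$Q(vN^i)\ne0$. By minimality, $Q$ vanishes on $\ker N^i\cap\im N^i$, which lies in
$P_{i-1}$ (or is zero if $i=0$). Hence $vN^{2i}\ne0$, and $Q(vN^j)=0$ for $j>i$.
So $W=vF[x]$ has odd dimension $2i+1$, and $W=v\Lambda$ is free of rank one over
$\Lambda=F[x]/(N^{2i+1})$.

Put $\tau=NN^*=x^{-1}N^2$. In $\Lambda$ the elements $1,\tau,\dots,\tau^i$ are
linearly independent and $\tau^{i+1}=0$. Thus there is a linear map
$\lambda:\Lambda\to F$ with $\lambda(\tau^j)=Q(vN^j)$ for all $j\ge0$. Define
\[
\chi(va,va')=\lambda(aa'^*).
\]
This bilinear form on $W$ is $x$-invariant. It is non-degenerate, because
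$\lambda$ is non-zero on the unique minimal ideal $F\tau^i$.

We claim that $\chi(w,w)=Q(w)$ on $W$. The difference $Q'$ is an $x$-invariant
quadratic form vanishing at every $vN^j$. Its polar form $\beta'$ satisfies
$\beta'(w,w)=0$ and $\beta'(w,wx)=Q'(wN)$. Taking $w=vN^j$ gives
$\beta'(v,v\tau^j)=\beta'(v,v\tau^jx)=0$. The elements $\tau^j$ and $\tau^jx$ span
$\Lambda$, so $\beta'(v,W)=0$, and then $\beta'=0$ by invariance. Since $Q'$
vanishes on a basis, $Q'=0$.

Finally, define $\pi:V\to W$ by $\chi(u\pi,w)=\beta(u,w)$ for all $w\in W$. This
map is onto and commutes with $x$. Moreover
$\beta(u,u\pi)=\chi(u\pi,u\pi)=Q(u\pi)$, so
\[
Q(u-u\pi)=Q(u)-\beta(u,u\pi)+Q(u\pi)=Q(u).
\]
Thus $1-\pi\in C(x)$, and $D(1-\pi)=\dim W\bmod2=1$.
\end{proof}

\section{Centralizers and conjugacy classes: the general case}\label{general}

\subsection{Conjugacy classes in classical groups}

For arbitrary $x\in\C$, the forms $\gamma_{\eta,e}$ and the subspace $P$ are those
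of its restrictions to $V_\eta$ and to $V_1$. Let $\omega$ be a primitive element
of $F$.

\begin{theorem}\label{main}
Let $x,y\in\C$.
\begin{itemize}
\item[\rm(i)] In the unitary case, $x$ and $y$ are conjugate in $\C$ if, and only
if, they are similar. In the symplectic and orthogonal cases, they are conjugate
in $\C$ if, and only if, they are similar and their restrictions to the
generalized $\eta$-eigenspaces are isomorphic pairs for $\eta=\pm1$. For $q$ odd,
the last condition means that their forms $\gamma_{\eta,e}$ are congruent.
\end{itemize}
Now let $x$ lie in the subgroup $H$ named below, and let $y=z^{-1}xz$ with
$z\in\C$. Then $x$ and $y$ are conjugate in $H$ if, and only if, the stated
condition holds.
\begin{itemize}
\item[\rm(ii)] $H=\SU$: $\det z\in\langle\omega^{(q-1)d}\rangle$, where $d$ is the
greatest common divisor of the exponents of the elementary divisors of $x$.
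\item[\rm(iii)] $H=\SO$, $q$ odd: $\det z=1$, or $x$ has an elementary divisor
$(t\pm1)^e$ with $e$ odd.
\item[\rm(iv)] $H=\Omega$, $q$ odd: $x$ and $y$ are conjugate in $\SO$ and, with
$z$ chosen in $\SO$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $\theta(z)$ is trivial;
\item[\rm(b)] $x$ has a generalized elementary divisor $f^e$ with $f\ne t\pm1$ and
$e$ odd;
\item[\rm(c)] the forms $\gamma_{\eta,e}$, with $\eta=\pm1$ and $e$ odd, between
them represent both a non-zero square and a non-square.
\end{itemize}
\item[\rm(v)] $H=\Omega$, $q$ even: $D(z)=0$, or $Q$ does not vanish on $P$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from (\ref{split}) and Propositions \ref{conj} and \ref{conjodd}.

The elements of $\C$ conjugating $x$ to $y$ form the coset $C(x)z$. This coset
meets $\ker\delta$ exactly when $\delta(z)\in\delta(C(x))$, and likewise for $\det$
in place of $\delta$. The group $\delta(C(x))$ is generated by the contributions of
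the summands in (\ref{split}). So (ii) is Proposition \ref{delta0}, and (v) follows
from Propositions \ref{delta0} and \ref{deltaeven}.

In the orthogonal case with $q$ odd, Propositions \ref{delta0} and \ref{deltaodd}
show that $\delta(C(x))$ is generated by the elements
$(1,\frac12\gamma_{\eta,e}(m,m))$ with $e$ odd, together with
$(0,\text{non-square})$ if (b) holds. It contains an element with $D=1$ exactly
when there is a generator of the first kind, which proves (iii). It contains
$(0,\text{non-square})$ exactly when (b) holds or two generators of the first kind
differ, which proves (iv).
\end{proof}

\begin{remark}\label{compare}
We compare these conditions with those of \cite[\S\S 6.1, 6.3]{DF}.
\begin{itemize}
\item By (ii), a class splits into $\gcd(d,q+1)$ classes of $\SU$, in agreement
with \cite[\S 6.1]{DF}. However, \cite[Theorem 6.3.1]{DF} asks only for conjugacy
in $\SL(V)$, that is, for $\det z\in\langle\omega^d\rangle$. This is not enough:
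for $q$ odd, the two classes of transvections in $\SU(2,q)\cong\SL(2,q)$ fuse in
$\SL(2,q^2)$.
\item Condition (c) fails exactly when the non-zero forms $\gamma_{\eta,e}$ with
$e$ odd all have dimension $1$ and the same discriminant. The block $V_b(2k+1)$ of
\cite{DF} has determinant $(-1)^k2b$, and by the proof of Proposition
\ref{deltaodd} this is also the discriminant of its form $\gamma$. So (c) fails
exactly when all $a_i=1$ and all $(-1)^{k_i}b_i$ agree modulo squares, as in
\cite{DF}.
\item The condition that $Q$ vanish on $P$ can be tested on each orthogonal
summand. It forces all Jordan blocks to have even size, by the dimension count in
Proposition \ref{deltaeven}. It fails for the single blocks $V(2k)$ and
$V_\alpha(2k)$, on which $D(x)=1$. It holds for $W(2l)$, which consists of two
Jordan blocks on complementary totally singular subspaces and has $P=\im N^l$. So
it holds exactly for sums of blocks $W(m)$ with $m$ even, as in \cite{DF,GLOB}.
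\end{itemize}
\end{remark}

The proof also lists the classes. A class of $\C$ is specified by the
multiplicities $m_{f,e}$ for $f\in\Phi_\circ$ and the isomorphism types of the
pairs on $V_{\pm1}$. The only constraint is that the orthogonal sum be isometric
to $V$. Representatives are given by (\ref{block}) on $V_\circ$ and, for $q$ odd,
by (\ref{model}) on $V_{\pm1}$. For $q$ even, representatives on $V_1$ are listed
in \cite{GLOB}. If $x\in\ker\delta$, then the classes of $\ker\delta$ inside
$x^{\C}$ are represented by the elements $x^z$, where $\delta(z)$ runs over a
transversal to $\delta(C(x))$ in $\delta(\C)$. The same holds for $\SO$, with
$\det$ in place of $\delta$.

\subsection{Centralizers in classical groups}

Let $J^-=\{j\in J:j^*=-j\}$.

\begin{theorem}\label{cent}
Let $x\in\C$. If $\C$ is symplectic or orthogonal and $q$ is even, assume that
$V_1=0$. Then $C(x)=U\rtimes R$, where $U$ is a $p$-group of order $|J^-|$ and $R$
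is a direct product with one factor for each generalized elementary divisor $f^e$.
Writing $q_f=|F|^{(\deg f)/2}$, this factor is
\begin{itemize}
\item $\GL(m_{f,e},q_f)$ if $f=\phi\phi^*$ with $\phi\ne\phi^*$;
\item $\U(m_{f,e},q_f)$ if $f\in\Phi_\circ$ is irreducible;
\item the isometry group of $\gamma_{\eta,e}$ if $f=t-\eta\notin\Phi_\circ$.
\end{itemize}
If $H$ is the special or Omega subgroup, then $C_H(x)=U\rtimes(R\cap H)$.
\end{theorem}
\begin{proof}
Write $V$ as an orthogonal sum of spaces (\ref{block}) and (\ref{model}). The
subalgebra $S$ of (\ref{algebra}) is then $*$-stable. We have
$C(x)=\{a\in A:aa^*=1\}$, using (\ref{Q}) in the quadratic case. So
$C(x)=U\rtimes R$ with $U=C(x)\cap(1+J)$ and $R=\{s\in S:ss^*=1\}$. For
$f\in\Phi_\circ$, the involution acts on the corresponding factor of $S$ as the
conjugate transpose over $K_f$. Here $K_f$ is either a product of two interchanged
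fields or a field with non-trivial involution. For $f=t-\eta\notin\Phi_\circ$, the
involution is the adjoint for $\gamma_{\eta,e}$. This describes $R$.

Choose $c\in F[x]$ with $c+c^*=1$: take $\xi/(\xi-\xi^*)$ on $V_\circ$ and
$\frac12$ on $V_{\pm1}$. The Cayley transform
\begin{equation}\label{cayley}
j\longmapsto u_j=(1+cj)(1-c^*j)^{-1}
\end{equation}
is a bijection $J^-\to U$, with inverse $u\mapsto(u-1)(c+c^*u)^{-1}$. Finally,
$U\le H$. Indeed, its elements have determinant $1$; they have odd order if $q$ is
odd; and in the orthogonal case with $q$ even, Proposition \ref{delta0} applies.
\end{proof}

Generators are now immediate. Since $u_j-1=j(1-c^*j)^{-1}$, the map (\ref{cayley})
matches $J^-\cap J^l$ with $U\cap(1+J^l)$, and $u_j\equiv1+j\pmod{J^{l+1}}$ for
$j\in J^l$. So $U$ is generated by the $u_j$, where $j$ runs over an $\F_p$-basis
of $J^-$ adapted to the chain of subspaces $J^-\cap J^l$. Adding generators for
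the classical factors of $R$ gives generators for $C(x)$, and Schreier's lemma
then gives generators for $C_H(x)$.

In the excluded case, $C(x)$ is the direct product of the centralizer on
$V_\circ$, described above, and the unipotent centralizer on $V_1$, for which see
\cite[Chap.\ 7]{LS}. The latter need not split in the way stated in
\cite[Theorems 5.2.2 and 6.2.1]{DF}.

\begin{example}\label{nonsplit}
Let $x=W(3)\in\Sp(6,4)$. Thus $V=W\oplus W'$ with $W$ and $W'$ totally isotropic,
and $x$ acts on each as one unipotent Jordan block. The cited statements would
give $C(x)=U\rtimes R$, with $U$ a $2$-group and
$R\cong\Or^+(2,4)\cong\mathrm{Sym}(3)$. Let $s\in C(x)$ act as $\omega$ on $W$ and
as $\omega^{-1}$ on $W'$. By Sylow's theorem, some involution $g\in C(x)$ would
invert $s$, and so interchange $W$ and $W'$. Then $\psi(v,w)=\beta(v,wg)$ would be
a non-degenerate, symmetric, $x$-invariant form on $W$. With $N=x-1$, we get
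$\psi(vN,vN)=\psi(vx,vx)+\psi(v,v)=0$ for all $v\in W$. Also $WN\perp WN^2$,
because $N^3=0$. So the plane $WN$ would be totally isotropic, which is impossible
in dimension $3$.
\end{example}

\subsection{Conjugating element in classical groups}

On $V_\circ$, and on $V_{\pm1}$ for $q$ odd, a conjugating element is $b^{-1}g$, as
constructed in Propositions \ref{conj} and \ref{conjodd}. Computing it requires
only linear algebra, factorization of polynomials, norm equations in finite fields
and congruences between forms over $\F_q$. For $q$ even, an isomorphism of the
pairs on $V_1$ must be supplied, as in \cite{DF}.

The sum of these maps is an element $z\in\C$ with $x^z=y$. Suppose that $x$ and
$y$ are conjugate in $H$. The proofs of Propositions \ref{delta0}, \ref{deltaodd}
and \ref{deltaeven} exhibit elements of $C(x)$ whose images generate
$\delta(C(x))$. A suitable product $u$ of these satisfies $uz\in H$, and
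$x^{uz}=y$.

\end{document}
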